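\documentclass{article}

\usepackage{amssymb,amsthm,amsmath}

\title{Random Linear Systems, Monge-Amp\`ere Equations and Hermitian-Yang-Mills Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\free}{\mathrm{free}}

\begin{document}
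\maketitle

\begin{abstract}
We show that Calabi-Yau metrics, K\"ahler-Einstein metrics of negative curvature, and Hermitian-Yang-Mills metrics on stable vector bundles and Higgs bundles over a projective manifold can each be read off from a single random system of linear equations. The unknown is a tuple of holomorphic sections, and the equations are imposed at independent random points. The Fubini-Study metric of any nonzero solution converges almost surely in $C^\infty$ to the canonical metric. On real tori this gives smooth approximations of optimal transport maps by determinants of theta functions.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

One aim of Berman's probabilistic approach to K\"ahler geometry \cite{BermanBiRat,BermanZeta} is to write down canonical metrics explicitly. His formulas for Calabi-Yau metrics and for K\"ahler-Einstein metrics of negative curvature are integrals of Slater determinants over high powers of the manifold. Hultgren \cite{Hultgren} found real counterparts on tori, with permanents in place of determinants, and used them to approximate optimal transport maps. These formulas have three limitations. They require integration over a growing number of variables. The convergence established for them does not control the metric pointwise, let alone its curvature. Finally, they concern scalar equations only.

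We will remove all three limitations by giving each particle a \emph{color}, a random vector in $\C^m$. Vanishing at a colored point is a linear condition on an $m$-tuple of sections, and we impose as many conditions as a dimension count allows. Our first result is that the solution of this one linear system approximates the solution of the complex Monge-Amp\`ere equation, together with any prescribed number of derivatives. No averaging, minimization or iteration is involved. Our second result is that the same construction solves the Hermitian-Yang-Mills equation and the Hitchin-Simpson equation.

The closest earlier approximations of this precision are the balanced metrics of Donaldson \cite{Don01,Don09} and Wang \cite{Wang}; see also \cite{Keller} and, for Higgs bundles, \cite{GFR,GFKR}. These are defined implicitly, by nonlinear equations in finite dimensions which are instances of operator scaling in the sense of Gurvits \cite{Gurvits}. A link between operator scaling and large Gaussian block matrices was found by Mai and Speicher \cite{MS}, who express the Fuglede-Kadison determinant of a matrix-valued semicircular element through the capacity. The new point here is that the scaling itself is carried by every vector in the \emph{kernel} of such a matrix, with errors small enough to survive the semiclassical limit.

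\subsection{Setup}

Let $X$ be a connected projective manifold of dimension $n$ and $L$ an ample line bundle. Fix a metric $h_0$ on $L$ with positive curvature $\omega_0=iF_{h_0}$. For a function $\phi$ put
$$\omega_\phi=\omega_0+i\partial\bar\partial\phi,\qquad \MA(\phi)=\omega_\phi^n\Big/\int_X\omega_0^n .$$
Given $\beta\geq0$ and a smooth, strictly positive probability measure $\mu_0$, our first equation is
\begin{equation}\label{EqMA}
\MA(\phi)=e^{\beta\phi}\mu_0,\qquad\omega_\phi>0 .
\end{equation}
By the theorems of Aubin and Yau \cite{Aubin,Yau} it has a smooth solution $\phi_*$, which is unique if $\beta>0$ and unique up to a constant if $\beta=0$. The case $\beta=0$ contains the Ricci-flat metrics. The case $L=K_X$, $h_0=\mu_0^{-1}$, $\beta=1$ gives the K\"ahler-Einstein metric.

For the second equation, let $h_L$ be a metric on $L$ with positive curvature $\omega$, and let $(E,\Phi)$ be a slope stable Higgs bundle of rank $r$. We allow $\Phi=0$. Consider
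\begin{equation}\label{EqHS}
i\Lambda\big(F_h+[\Phi,\Phi^*]\big)+\tfrac12\Scal\cdot I=c_E I,
\end{equation}
where $\Lambda$ is the contraction with $\omega$, $\Scal=\Lambda\Ric\omega$, and $c_E$ is a topological constant. Without the term $\Scal$ this is the Hermitian-Yang-Mills equation if $\Phi=0$, and the Hitchin-Simpson equation in general. These have smooth solutions \cite{Don87,UY,Hitchin,Simpson}, and the term $\Scal$ is absorbed by a conformal change of the metric. We fix a solution $h_*$ of \eqref{EqHS}.

\subsection{Construction of the Linear Systems}

Fix positive integers $k$ and $m$, and put $d_k=\dim H^0(X,L^k)$. All random variables below are independent, and $\xi_{ja}$ and $\zeta_{ji}$ are standard complex Gaussians.

\paragraph{The case $\beta=0$.}
Sample points $x_j$ from $\mu_0$. The unknowns are $s_1,\dots,s_m\in H^0(X,L^k)$ and the equations are
\begin{equation}\label{SysCY}
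\sum_{a=1}^m\xi_{ja}s_a(x_j)=0,\qquad j=1,\dots,md_k-1 .
\end{equation}
To a solution we associate the function
$$\phi_s=\frac1k\log\sum_a|s_a|^2_{h_0^k}.$$
Almost surely the solution is unique up to scale, and Cramer's rule gives it. Indeed, $\sum_a\xi_as_a(x)$ is the Slater determinant of $L^k\boxtimes\mathcal O(1)$ on $X\times\mathbb P^{m-1}$, evaluated at $(x,\xi)$ and the points $(x_j,\xi_j)$. For $m=1$ the expectation of $\phi_s$ is Berman's formula for the Calabi-Yau potential.

\paragraph{The case $\beta>0$.}
Fix an integer $p\geq\sup_X\MA(0)/\mu_0$. Sample $x_j$ from $\mu_0$ and $\tau_j$ uniformly from $[0,p+1]$, and let $\mathbf e(x)$ be a measurable unit section of $L^k$. There is now an additional unknown $u\in\C^{pmd_k}$, and the equations are
\begin{equation}\label{SysKE}
\sum_{a=1}^m\xi_{ja}s_a(x_j)=\tau_j^{k/2\beta}\,\mathbf e(x_j)\sum_{i}\zeta_{ji}u_i,\qquad j=1,\dots,(p+1)md_k-1 .
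\end{equation}
In this case we put
$$\phi_s=\frac1k\log\Big(\sum_a|s_a|^2_{h_0^k}\Big/\sum_i|u_i|^2\Big).$$

\paragraph{Higgs bundles.}
Let $\mu=\omega^n/\int_X\omega^n$ and $N=\dim H^0(X,E\otimes L^k)$, and let $M$ be the largest integer with $rM<Nm$. Sample $x_j$ from $\mu$ and then standard complex Gaussian vectors $w_{ja}\in T^{1,0}_{x_j}X$. Here a frame $\partial/\partial z_i$ counts as orthonormal at a point where $\omega=i\sum dz_i\wedge d\bar z_i$. The unknowns are $s_1,\dots,s_m\in H^0(X,E\otimes L^k)$ and the equations are
\begin{equation}\label{SysHS}
\sum_{a=1}^m\Big(\xi_{ja}+k^{-1/2}\Phi(w_{ja})\Big)s_a(x_j)=0,\qquad j=1,\dots,M .
\end{equation}
If the sections $s_a$ generate $E\otimes L^k$, they induce a quotient metric $H_s$ on it. In a local frame, $H_s=(\sum_as_as_a^*)^{-1}$.

\medskip
Each of the three systems has more unknowns than scalar equations, so it always has a nonzero solution.

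\subsection{Main Results}

In the next two theorems we fix an integer $l\geq0$ and assume that
\begin{equation}\label{EqColors}
m\geq k^{10q},\qquad\text{where } q=4(n+1)+l .
\end{equation}
The constants $C$ and $k_0$ depend on $l$ and on the geometric data, but not on $k$ or $m$.

\begin{theorem}\label{ThmMA}
Let $\beta\geq0$ and $k\geq k_0$. With probability at least $1-Cm^{-1/2}$, every nonzero solution of \eqref{SysCY} (if $\beta=0$) or \eqref{SysKE} (if $\beta>0$) defines a smooth function $\phi_s$ with
$$\|\phi_s-\phi_*\|_{C^l}\leq C/k .$$
If $\beta=0$, this is understood modulo additive constants.
\end{theorem}

\begin{theorem}\label{ThmHS}
Let $(E,\Phi)$ be stable and $k\geq k_0$. With probability at least $1-Cm^{-1/2}$, every nonzero solution of \eqref{SysHS} generates $E\otimes L^k$ and, after multiplication by a suitable scalar, satisfies
$$\big\|H_s\otimes h_L^{-k}-h_*\big\|_{C^l}\leq C/k .$$
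\end{theorem}

Thus a linear system of size polynomial in $1/\delta$ determines the canonical metric up to an error $\delta$ in $C^l$. The Borel-Cantelli lemma gives the following.

\begin{corollary}\label{CorAS}
Let $m=m_k$ grow faster than every power of $k$. Then, almost surely, $\omega_{\phi_s}\to\omega_{\phi_*}$ in $C^\infty$. In the setting of Theorem~\ref{ThmHS}, almost surely
$$\frac{i}{rk}\tr F_{H_s}\to\omega$$
in $C^\infty$, and the Chern connections induced by $H_s$ on $\End E$ converge in $C^\infty$ to the one induced by the Hitchin-Simpson metric.
\end{corollary}

If $\Phi=0$, the system \eqref{SysHS} involves $\omega$ only through its volume form. In particular, let $X$ carry a holomorphic volume form $\Omega$, and sample the points from $|\Omega|^2$. Then a system defined by $(X,L,E)$ alone produces both the Ricci-flat metric and the Hermitian-Yang-Mills connection with respect to it. Semistability is necessary for the conclusion of Theorem~\ref{ThmHS} (Proposition~\ref{PropUnstable}).

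\begin{remark}
The proofs use the existence theorems quoted above and do not reprove them. The exponent in \eqref{EqColors} has not been optimized, and we make no claim about Berman's original case $m=1$. We also do not treat $\beta<0$ by a single system. K\"ahler-Einstein metrics on Fano manifolds are obtained by solving \eqref{SysCY} repeatedly (Corollary~\ref{CorFano}).
\end{remark}

\subsection{Outline}

\paragraph{The Kernel of a Random Block Matrix}
All three systems are special cases of one construction in linear algebra, studied in Section~\ref{SectKernel}. A comparison with a free model shows that every solution satisfies a quadratic inequality. Since the system does not refer to an inner product on the space of unknowns, we get one such inequality for each inner product. Varying the inner product forces the covariance $\sum_as_as_a^*$ to be close to a balanced one (Theorem~\ref{ThmKernel}).

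\paragraph{Connection to the Differential Equations}
To apply Theorem~\ref{ThmKernel} we need inner products that are balanced to high order in $1/k$, and a lower bound for the Hessian at them. This two-step scheme is due to Donaldson \cite{Don01}. We carry it out for Higgs bundles in Section~\ref{SectHS}, which also covers $\beta=0$, and for $\beta>0$ in Section~\ref{SectPos}.

\paragraph{Applications}
Section~\ref{SectAppl} treats unstable bundles, Fano manifolds and optimal transport on real tori.

\section{Preliminaries: Free Models and Bergman Kernels}

We write $\|\cdot\|$ for the Hilbert-Schmidt norm and $\|\cdot\|_\op$ for the operator norm.

\subsection{Gaussian Matrices and Their Free Models}

Let $A_0,\dots,A_J$ be Hermitian $d\times d$ matrices, $d\geq2$, and let $g_i$ be independent standard real Gaussians. Let $\ell_i$ be the creation operators on the full Fock space, so that $\ell_i^*\ell_j=\delta_{ij}$ and the operators $\ell_i+\ell_i^*$ form a free semicircular family. Put
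$$\mathbf X=A_0+\sum_{i\geq1}g_iA_i,\qquad\mathbf X_\free=A_0\otimes1+\sum_{i\geq1}A_i\otimes(\ell_i+\ell_i^*),$$
$$\sigma^2=\Big\|\sum_{i\geq1}A_i^2\Big\|_\op,\qquad\upsilon^2=\sup_{\|Y\|\leq1}\sum_{i\geq1}|\tr(A_iY)|^2 .$$

\begin{theorem}[Bandeira, Boedihardjo and van Handel {\cite[Theorem 2.1]{BBvH}}]\label{ThmBBvH}
There is a universal constant $C$ such that, for all $t\geq0$, with probability at least $1-e^{-t^2}$ every eigenvalue of $\mathbf X$ lies within distance
$$C\big(\sqrt{\upsilon\sigma}\,(\log d)^{3/4}+\upsilon t\big)$$
of the spectrum of $\mathbf X_\free$.
\end{theorem}

In \cite{BBvH} the term $\upsilon t$ appears with a smaller parameter in place of $\upsilon$.

\subsection{Bergman Kernels}\label{SectBergman}

Let $h$ be any metric on $E$. Equip $V=H^0(X,E\otimes L^k)$ with the $L^2$ inner product defined by $h\otimes h_L^k$ and $\mu$. Let $\ev=\ev_x:V\to(E\otimes L^k)_x$ be the evaluation map, and put
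$$B=\ev\,\ev^*\in\End E,\qquad\rho=\dim V/r .$$
By definition, $\int_X\ev^*\ev\,d\mu=I$.

\begin{theorem}[{See \cite{Wang} and \cite[Section 4.1]{MM}}]\label{ThmBergman}
There is an asymptotic expansion in $C^\infty$,
$$\rho^{-1}B\sim I+\sum_{j\geq1}k^{-j}b_j,\qquad b_1=i\Lambda F_h+\big(\tfrac12\Scal-c_E\big)I .$$
Each $b_j$ is a smooth function of finitely many derivatives of $h_L$ and $h$. The expansion is uniform when $(h_L,h)$ varies in a $C^\infty$-compact set of pairs with $h_L$ positively curved.
\end{theorem}

The Cauchy estimates on balls of radius $k^{-1/2}$ give, with the same uniformity,
\begin{equation}\label{EqCauchy}
\|\nabla^j\ev\|_\op\leq C_jk^{(n+j)/2}.
\end{equation}
Since $\rho$ is of order $k^n$, it follows that for every $D\in\End V$
\begin{equation}\label{EqBernstein}
\big\|\rho^{-1}\ev\,D\,\ev^*\big\|_{C^l}\leq Ck^{l/2}\|D\| .
\end{equation}

\section{The Kernel of a Random Block Matrix}\label{SectKernel}

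Let $V$ be a complex vector space of dimension $N\geq r$ and $(Y,\nu)$ a probability space. Suppose that for each $y\in Y$ we are given an $r$-dimensional space $W_y$ and finitely many linear maps $v_\alpha(y):V\to W_y$, measurable in $y$, whose images span $W_y$. Let $M$ be the largest integer with $rM<Nm$. Sample $y_1,\dots,y_M$ from $\nu$, and consider the system
\begin{equation}\label{SysGen}
\sum_\alpha\sum_{a=1}^m\xi_{j\alpha a}\,v_\alpha(y_j)s_a=0,\qquad j=1,\dots,M,
\end{equation}
for $s\in V^m$, where the $\xi_{j\alpha a}$ are independent standard complex Gaussians.

Now choose an inner product on $V$. It induces a unique inner product on $W_y$ for which $\sum_\alpha v_\alpha v_\alpha^*=I$. For $b\in\End V$ and $z\in\End W_y$ put
$$\Sc_y(b)=\sum_\alpha v_\alpha bv_\alpha^*,\qquad\Sc_y^*(z)=\sum_\alpha v_\alpha^*zv_\alpha .$$
With $\rho=N/r$, define
$$T=\rho\int_Y\Sc_y^*(I)\,d\nu,\qquad Q(b)=\rho\int_Y\min_{z\in\End W_y}\sum_\alpha\|v_\alpha b-zv_\alpha\|^2\,d\nu .$$
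Note that $\tr T=N$. The minimum is attained at $z=\Sc_y(b)$, so for Hermitian $b$
\begin{equation}\label{EqQ}
Q(b)=\tr(Tb^2)-\rho\int_Y\|\Sc_y(b)\|^2\,d\nu .
\end{equation}

\begin{definition}
The inner product is \emph{$(\eta,\lambda)$-balanced} if $\|T-I\|_\op\leq\eta$ and $Q(b)\geq\lambda\|b\|^2$ for all traceless Hermitian $b$.
\end{definition}

\begin{theorem}\label{ThmKernel}
There are constants $C$ and $m_0$, depending only on $r$, with the following property. Suppose that $V$ has an $(\eta,\lambda)$-balanced inner product with $\lambda>0$ and $\eta\leq\min(\lambda/2,1/10)$, and that $m\geq\max(m_0,N^{10})$. Then, with probability at least $1-Cm^{-1/2}$, every solution of \eqref{SysGen} normalized by $\sum_a|s_a|^2=N$ satisfies
$$\Big\|\sum_as_as_a^*-I\Big\|\leq\frac{16N^2}{\lambda}\big(\eta+m^{-1/10}\big)^{1/2}.$$
\end{theorem}

Throughout this section $\epsilon=m^{-1/10}$, and $m_0$ is so large that $\epsilon\leq1/10$.

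\subsection{An Inequality on the Kernel}

In the following lemma the points $y_j$ are fixed and only the Gaussians are random. We write $v_{j\alpha}=v_\alpha(y_j)$ and $W_j=W_{y_j}$.

\begin{lemma}\label{LemmaKernel}
Let $m\geq\max(m_0,N)$. Assume that $\sum_\alpha v_{j\alpha}v_{j\alpha}^*=I$ for each $j$ and that
$$\hat T:=\frac1m\sum_{j,\alpha}v_{j\alpha}^*v_{j\alpha}\leq4I .$$
Then, with probability at least $1-e^{-\sqrt m}$, every solution of \eqref{SysGen} satisfies
$$\sum_a\langle\hat Ts_a,s_a\rangle\leq(1+2\epsilon)\sum_a|s_a|^2 .$$
\end{lemma}

\begin{proof}
Let $A:V^m\to\bigoplus_jW_j$ be $m^{-1/2}$ times the left hand side of \eqref{SysGen}. Splitting the Gaussians into real and imaginary parts, we write $A=\sum_ig_iK_i$. Each $K_i$ is a map $s\mapsto v_{j\alpha}s_a\in W_j$ multiplied by $(2m)^{-1/2}$ or by $\sqrt{-1}\,(2m)^{-1/2}$. Letting $\hat T$ act on each factor of $V^m$, we have
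\begin{equation}\label{EqK}
\sum_iK_i^*K_i=\hat T,\qquad\sum_iK_iK_i^*=I .
\end{equation}
Put $R=\frac\epsilon2\big((1+2\epsilon)I-\hat T\big)$ and consider the Hermitian matrix
$$\mathbf X=\begin{pmatrix}R&A^*\\A&-I\end{pmatrix}.$$
For real $z>-1$, the matrix $\mathbf X-z$ is invertible if and only if its Schur complement
$$\Sigma(z)=R-z+\frac{A^*A}{1+z}$$
is. The same holds for $\mathbf X_\free$, with $A$ replaced by $A_\free=A_++A_-$, where $A_+=\sum K_i\otimes\ell_i$ and $A_-=\sum K_i\otimes\ell_i^*$.

We first find a gap in the spectrum of $\mathbf X_\free$, using the Fock space argument that goes back to Lehner \cite{Lehner}. By \eqref{EqK}, $A_+^*A_+=\hat T$ and $A_-A_-^*=I$. Hence $|\hat T^{1/2}f|\leq|f|+|A_\free f|$ for every vector $f$, and so
$$\hat T\leq(1+\epsilon)I+(1+\epsilon^{-1})A_\free^*A_\free .$$
For $-1<z<\epsilon^2/2$ this gives
$$\Sigma_\free(z)\geq\frac{\epsilon^2}2-z+\Big(\frac1{1+z}-\frac{1+\epsilon}2\Big)A_\free^*A_\free\geq\frac{\epsilon^2}2-z>0 .$$
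Thus the spectrum of $\mathbf X_\free$ does not meet $(-1,\epsilon^2/2)$.

Next we estimate the parameters in Theorem~\ref{ThmBBvH}. We have $d\leq2m^2$, and $\sigma\leq2$ by \eqref{EqK}. If $Y:\bigoplus_jW_j\to V^m$ has blocks $Y_{aj}$, then, since $\sum_\alpha\|v_{j\alpha}\|^2=r$,
$$\sum_i|\tr(K_iY)|^2=\frac1m\sum_{j,\alpha,a}|\tr(v_{j\alpha}Y_{aj})|^2\leq\frac rm\|Y\|^2 .$$
It follows that $\upsilon^2\leq2r/m$. With $t=m^{1/4}$, the distance in Theorem~\ref{ThmBBvH} is $O(m^{-1/4}\log m)$, which is less than $\epsilon^2/2=m^{-1/5}/2$ for $m\geq m_0$. Consequently, with probability at least $1-e^{-\sqrt m}$, $\mathbf X$ has no eigenvalue in $[-1/2,0]$.

On this event $\Sigma(z)$ is invertible for all $z\in[-1/2,0]$. Since $R\geq-3\epsilon/2$, it is positive definite at $z=-1/2$. By continuity, $\Sigma(0)=R+A^*A$ is positive definite. In particular $\langle Rs,s\rangle\geq0$ whenever $As=0$, which proves the lemma.
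\end{proof}

\subsection{Proof of Theorem \ref{ThmKernel}}

Put $t=(\eta+\epsilon)^{1/2}\leq1/2$. Let $\{b_i\}$ be an orthonormal basis of the traceless Hermitian operators on $V$, and let $\mathcal G$ consist of $I$ and the operators $I\pm tb_i$. Then $|\mathcal G|\leq2N^2$, and $\frac12I\leq G\leq\frac32I$ for $G\in\mathcal G$. Define
$$T(G)=\rho\int_Y\Sc_y^*\big(\Sc_y(G)^{-1}\big)\,d\nu,\qquad\hat T(G)=\frac1m\sum_{j=1}^M\Sc_{y_j}^*\big(\Sc_{y_j}(G)^{-1}\big).$$

\emph{Step 1: Sampling the points.} The summands of $\hat T(G)$ are independent positive operators of trace at most $2r$. Hence
$$\mathbb E\|\hat T(G)-\mathbb E\hat T(G)\|^2\leq4rN/m .$$
Since $|M/m-\rho|\leq1/m$, we also have $\|\mathbb E\hat T(G)-T(G)\|\leq2r/m\leq\epsilon/2$. By Chebyshev's inequality,
\begin{equation}\label{EqSample}
\|\hat T(G)-T(G)\|\leq\epsilon\qquad\text{for all }G\in\mathcal G
\end{equation}
outside an event of probability at most $32rN^3m^{-4/5}\leq32rm^{-1/2}$. From now on we fix points for which \eqref{EqSample} holds. Then $\hat T(I)\leq\frac43I$.

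\emph{Step 2: Changing the inner product.} For $G\in\mathcal G$, make the substitution
$$v'_{j\alpha}=\Sc_{y_j}(G)^{-1/2}v_{j\alpha}G^{1/2},\qquad s'_a=G^{-1/2}s_a .$$
This turns \eqref{SysGen} into an equivalent system with the same Gaussians. The new maps satisfy $\sum_\alpha v'_{j\alpha}v'^*_{j\alpha}=I$ and
$$\frac1m\sum_{j,\alpha}v'^*_{j\alpha}v'_{j\alpha}=G^{1/2}\hat T(G)G^{1/2}\leq2G^{1/2}\hat T(I)G^{1/2}\leq4I .$$
We apply Lemma~\ref{LemmaKernel} for each $G$, and write $\Gamma=\sum_as_as_a^*$. Outside an event of probability at most $2N^2e^{-\sqrt m}$, every solution satisfies
\begin{equation}\label{EqAllG}
\tr\big(\Gamma\hat T(G)\big)\leq(1+2\epsilon)\tr(\Gamma G^{-1})\qquad\text{for all }G\in\mathcal G .
\end{equation}

\emph{Step 3: Linearization.} Normalize so that $\tr\Gamma=N$, and define
$$\Lc b=b-\rho\int_Y\Sc_y^*\Sc_y(b)\,d\nu .$$
This operator is self-adjoint on the space of Hermitian $b$, and $\Lc I=I-T$. Let $G=I+b$ with $b=\pm tb_i$. Then
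$$\Sc_y(G)^{-1}\geq I-\Sc_y(b),\qquad G^{-1}\leq I-b+2t^2I,\qquad\tr(\Gamma G^{-1})\leq2N .$$
Inserting these inequalities and \eqref{EqSample} into \eqref{EqAllG}, we get
$$\tr(\Gamma\Lc b)\leq N(\eta+5\epsilon+2t^2)\leq7Nt^2 .$$
Both signs of $b$ are allowed, so $|\tr(\Gamma\Lc b_i)|\leq7Nt$ for all $i$. Now expand the traceless operator $D=\Gamma-I$ in the basis $\{b_i\}$, which has fewer than $N^2$ elements. We obtain
$$\tr(D\Lc D)=\tr(\Gamma\Lc D)-\tr\big(D(I-T)\big)\leq8N^2t\,\|D\| .$$
On the other hand, \eqref{EqQ} gives
$$\tr(D\Lc D)=Q(D)+\tr\big((I-T)D^2\big)\geq(\lambda-\eta)\|D\|^2\geq\frac\lambda2\|D\|^2 .$$
Hence $\|D\|\leq16N^2t/\lambda$, and the theorem follows. \qed

\medskip
We will use Theorem~\ref{ThmKernel} in the following form. Suppose that $r\leq N\leq Ck^n$, that the inner product is $(Ck^{-q},c/k)$-balanced for some $c>0$, and that \eqref{EqColors} holds. Then for large $k$, with probability at least $1-Cm^{-1/2}$, every normalized solution satisfies
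\begin{equation}\label{EqGamma}
\|\Gamma-I\|\leq Ck^{2n+1-q/2}=Ck^{-1-l/2}.
\end{equation}

\section{The Hitchin-Simpson Equation}\label{SectHS}

Choose a measurable orthonormal frame of $T^{1,0}X$, and let $\Phi_1,\dots,\Phi_n$ be the components of $\Phi$ in it. Then \eqref{SysHS} is the system \eqref{SysGen} for
$$V=H^0(X,E\otimes L^k),\qquad(Y,\nu)=(X,\mu),\qquad v_0=\ev,\qquad v_i=k^{-1/2}\Phi_i\ev .$$
Given a metric $h$ on $E$, we use the $L^2$ inner product of Section~\ref{SectBergman} on $V$. In this section, adjoints and norms on the fibers are taken with respect to $h\otimes h_L^k$. The inner product on $W_x$ from Section~\ref{SectKernel} is then $\langle P^{-1}\cdot,\cdot\rangle$, where
$$P=B+\frac1k\sum_i\Phi_iB\Phi_i^* .$$
It follows that
\begin{equation}\label{EqT}
T=\int_X\ev^*Z\,\ev\,d\mu,\qquad\text{where }Z=\rho\Big(P^{-1}+\frac1k\sum_i\Phi_i^*P^{-1}\Phi_i\Big).
\end{equation}

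Since $(E,\Phi)$ is stable, every holomorphic endomorphism of $E$ commuting with $\Phi$ is a scalar. We will use this twice.

\subsection{Approximate Solutions}

\begin{lemma}\label{LemmaApprox}
There are smooth $h_*$-Hermitian endomorphisms $\chi_1,\dots,\chi_q$ such that the metrics $h_k=h_*(I+\sum_jk^{-j}\chi_j)$ satisfy $\|T-I\|_\op\leq Ck^{-q}$.
\end{lemma}

\begin{proof}
By Theorem~\ref{ThmBergman} there is an expansion $k(I-Z)\sim\sum_{j\geq0}k^{-j}\Psi_j(h)$, uniform in $h$, whose coefficients are differential expressions in $h$. The leading one is
$$\Psi_0(h)=b_1+\sum_i[\Phi_i,\Phi_i^*]=i\Lambda\big(F_h+[\Phi,\Phi^*]\big)+\big(\tfrac12\Scal-c_E\big)I .$$
Thus $\Psi_0(h_*)=0$. The derivative of $\Psi_0$ at $h_*$ in the direction $h_*\chi$ is
$$\Box\chi=i\Lambda\bar\partial\partial_{h_*}\chi+\sum_i[\Phi_i,[\Phi_i^*,\chi]] .$$
Since $\Psi_0(h)$ is $h$-Hermitian and vanishes at $h_*$, the operator $\Box$ preserves $h_*$-Hermitian endomorphisms. It is elliptic and self-adjoint. For Hermitian $\chi$, the K\"ahler identities give
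$$\int_X\langle\Box\chi,\chi\rangle\,d\mu=\int_X\Big(|\bar\partial\chi|^2+\sum_i|[\Phi_i,\chi]|^2\Big)d\mu .$$
Hence its kernel is $\R I$, and every smooth Hermitian endomorphism lies in the image of $\Box$ modulo $\R I$.

Substitute $h_k$ into $k(I-Z)$ and expand in powers of $1/k$. The coefficient of $k^{-j}$ is $\Box\chi_j$ plus an expression in $\chi_1,\dots,\chi_{j-1}$. If all lower coefficients are real scalars, this expression is $h_*$-Hermitian, because $Z$ is $h_k$-Hermitian and $h_k\to h_*$. We can therefore choose the $\chi_j$ one at a time so that the coefficients of order $1,\dots,q$ are constant scalars.

This gives $Z=\gamma_kI+O(k^{-q})$ for some real constants $\gamma_k$. By \eqref{EqT}, $\|T-\gamma_kI\|_\op=O(k^{-q})$. Finally, $\tr T=N$ forces $\gamma_k=1+O(k^{-q})$.
\end{proof}

\subsection{The Hessian Bound}

For $\Phi=0$, estimates of the following kind appear in \cite{Wang}, and sharp ones in \cite{IP}.

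\begin{lemma}\label{LemmaGap}
For $h=h_k$ and large $k$, we have $Q(b)\geq(c/k)\|b\|^2$ for all traceless Hermitian $b$, where $c>0$ is independent of $k$.
\end{lemma}

\begin{proof}
Both $B$ and $P$ equal $\rho(I+O(1/k))$. Hence $Q(b)\geq\frac12\int_X\mathcal R\,d\mu$, where
$$\mathcal R(x)=\min_z\Big(\|\ev\,b-z\,\ev\|^2+\frac1k\sum_i\|\Phi_i\ev\,b-z\Phi_i\ev\|^2\Big).$$
Moreover, $\|f\,\ev\|^2$ is comparable to $\rho|f|^2$ for all $f\in\End E_x$. Define
$$f=\ev\,b\,\ev^*B^{-1},\qquad g=\ev\,b-f\,\ev .$$
Then $f$ is a smooth section of $\End E$ and $g\,\ev^*=0$. Let $z$ be the minimizer at $x$. By orthogonality,
$$\|\ev\,b-z\,\ev\|^2=\|g\|^2+\|(f-z)\ev\|^2,$$
and therefore
\begin{equation}\label{EqGap1}
\|g\|^2+\rho|f-z|^2\leq C\mathcal R .
\end{equation}
The identity
$$\Phi_i\ev\,b-z\Phi_i\ev=\Phi_ig+[\Phi_i,f]\ev+(f-z)\Phi_i\ev$$
together with \eqref{EqGap1} gives
\begin{equation}\label{EqGap2}
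\rho\,|[\Phi_i,f]|^2\leq Ck\mathcal R .
\end{equation}
Since $\ev$ is holomorphic, $\bar\partial g=-(\bar\partial f)\ev$. Applying $\bar\partial$ to $g\,\ev^*=0$ we get $(\bar\partial f)B=g\,(\nabla^{1,0}\ev)^*$. By \eqref{EqCauchy} and \eqref{EqGap1},
\begin{equation}\label{EqGap3}
\rho\,|\bar\partial f|^2\leq Ck\|g\|^2\leq Ck\mathcal R .
\end{equation}

The operator $f\mapsto(\bar\partial f,[\Phi,f])$ has injective symbol and kernel $\C I$, so it satisfies a Poincar\'e inequality. The constant is independent of $k$, since the metrics $h_k$ are uniformly equivalent. By \eqref{EqGap2} and \eqref{EqGap3} there is thus $\gamma\in\C$ with
$$\rho\int_X|f-\gamma I|^2\,d\mu\leq Ck\int_X\mathcal R\,d\mu .$$
Using that $b$ is traceless and $\int_X\ev^*\ev\,d\mu=I$, we conclude that
$$\|b\|^2\leq\|b-\gamma I\|^2=\int_X\Big(\|g\|^2+\|(f-\gamma I)\ev\|^2\Big)d\mu\leq Ck\,Q(b).\qedhere$$
\end{proof}

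\subsection{Proof of Theorem \ref{ThmHS} and of Theorem \ref{ThmMA} for $\beta=0$}

\begin{proof}[Proof of Theorem \ref{ThmHS}]
By Lemmas~\ref{LemmaApprox} and~\ref{LemmaGap}, the inner product defined by $h_k$ is $(Ck^{-q},c/k)$-balanced. Hence \eqref{EqGamma} holds with the stated probability. On this event, Theorem~\ref{ThmBergman} and \eqref{EqBernstein} give
$$\rho^{-1}\sum_as_a(x)s_a(x)^*=\rho^{-1}B+\rho^{-1}\ev(\Gamma-I)\ev^*=I+O(1/k)$$
in $C^l$. In particular the sections $s_a$ generate $E\otimes L^k$, and
$$\rho\,H_s\otimes h_L^{-k}=h_k+O(1/k)=h_*+O(1/k)$$
in $C^l$. Replacing $s$ by $\rho^{-1/2}s$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMA} for $\beta=0$]
Take $E$ to be the trivial line bundle, $\Phi=0$ and $h_L=h_0e^{-\phi_*}$. Then $\mu=\mu_0$, the system \eqref{SysHS} is \eqref{SysCY}, and
$$H_s\otimes h_L^{-k}=e^{k(\phi_*-\phi_s)}.$$
By Theorem~\ref{ThmHS}, $k(\phi_*-\phi_s)$ is bounded in $C^l$ modulo constants.
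\end{proof}

\begin{remark}\label{RemUniform}
For $\beta=0$ the constants are uniform when $\mu_0$ varies in a $C^\infty$-compact set of positive volume forms. Indeed, the normalized $\phi_*$, $h_*$ and $\chi_j$ depend continuously on $\mu_0$, and both Theorem~\ref{ThmBergman} and the Poincar\'e inequality are uniform on compact sets.
\end{remark}

\section{The Monge-Amp\`ere Equation at Positive Temperature}\label{SectPos}

Let $\beta>0$. The idea behind \eqref{SysKE} is the following. An equation with small $\tau_j$ constrains $s$, while one with large $\tau_j$ only constrains $u$. The transition takes place at $\tau=e^{\beta\phi_s(x)}$, so the equations acting on $s$ have density $e^{\beta\phi_s}\mu_0$.

Put $U=H^0(X,L^k)$, $N'=pd_k$ and $V=U\oplus\C^{N'}$. Then \eqref{SysKE} is the system \eqref{SysGen} with $r=1$, $N=(p+1)d_k$ and
$$Y=X\times[0,p+1],\qquad\nu=\mu_0\otimes\frac{d\tau}{p+1},$$
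$$v_0(s,u)=s(x),\qquad v_i(s,u)=-\tau^{k/2\beta}u_i\,\mathbf e(x),\quad i=1,\dots,N' .$$
At a maximum point of $\phi_*$ we have $\MA(\phi_*)\leq\MA(0)$. Hence
\begin{equation}\label{EqMax}
e^{\beta\phi_*}\leq p\quad\text{on }X .
\end{equation}

\subsection{Approximate Solutions}

For $k>\beta$ put
$$c_k=\int_0^\infty\frac{dt}{1+t^{k/\beta}}=\frac{\pi\beta/k}{\sin(\pi\beta/k)},$$
which is a power series in $1/k$ with constant term $1$. Given $\psi$ with $\omega_\psi>0$, we equip $V$ with the norm
$$|(s,u)|^2=d_kc_k\int_X|s|^2_{h_0^k}\,e^{(\beta-k)\psi}\,d\mu_0+N'\sum_i|u_i|^2 .$$
Let $\Pi$ be the projection onto $\C^{N'}$, and write $\ev=v_0$. In this section adjoints on the fibers are taken with respect to $h_0^k$, and $B=\ev\,\ev^*$. We have
\begin{equation}\label{EqResolution}
d_kc_k\int_Xe^{(\beta-k)\psi}\,\ev^*\ev\,d\mu_0=I-\Pi,\qquad\sum_\alpha v_\alpha v_\alpha^*=B+\tau^{k/\beta}.
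\end{equation}

\begin{lemma}\label{LemmaApproxPos}
There are smooth functions $\psi_1,\dots,\psi_q$ such that, for $\psi=\phi_*+\sum_jk^{-j}\psi_j$, we have $Be^{-k\psi}=1+O(k^{-q})$ in $C^\infty$ and $\|T-I\|_\op\leq Ck^{-q}$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{ThmBergman} with $h_L=h_0e^{-\psi}$ and with the metric $e^{\beta\psi}\mu_0/\MA(\psi)$ on the trivial line bundle. It shows that $Be^{-k\psi}$ has a uniform expansion in powers of $1/k$, with leading term
$$\frac{\MA(\psi)}{e^{\beta\psi}\mu_0}.$$
This term equals $1$ at $\phi_*$, and its derivative there is the invertible operator $\Lambda_{\omega_{\phi_*}}i\partial\bar\partial-\beta$. As in Lemma~\ref{LemmaApprox}, we can choose the $\psi_j$ one at a time so that the coefficients of order $1,\dots,q$ vanish. This proves the first claim.

Put $\theta=B/(B+\tau^{k/\beta})$. By \eqref{EqMax}, $B^{\beta/k}\leq p+\frac12$ for large $k$. The substitution $\tau=B^{\beta/k}t$ then gives, for some $\delta>0$,
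$$\int_0^{p+1}\theta\,d\tau=B^{\beta/k}\big(c_k+O(e^{-\delta k})\big)=c_ke^{\beta\psi}\big(1+O(k^{-q})\big).$$
The operator $T$ preserves $U$ and $\C^{N'}$. On $U$ it equals
$$d_k\int_X\Big(\int_0^{p+1}\theta\,d\tau\Big)\frac{\ev^*\ev}{B}\,d\mu_0,$$
which is $I+O(k^{-q})$ in operator norm by \eqref{EqResolution}. On $\C^{N'}$ it is a scalar, and this scalar is $1+O(k^{-q})$ because $\tr T=N$.
\end{proof}

\subsection{The Hessian Bound}

\begin{lemma}\label{LemmaGapPos}
For this $\psi$ and large $k$, we have $Q(b)\geq(c/k)\|b\|^2$ for all traceless Hermitian $b$, where $c>0$ is independent of $k$.
\end{lemma}

\begin{proof}
The integrand in the definition of $Q(b)$ is the minimum over $z\in\C$ of
\begin{equation}\label{EqIntegrand}
\theta\,\frac{\|\ev(b-z)\|^2}{B}+(1-\theta)\,\frac{\|\Pi(b-z)\|^2}{N'} .
\end{equation}
Let $\gamma=\tr(\Pi b)/N'$. Then
$$\frac{\|\Pi(b-z)\|^2}{N'}=\frac{\|\Pi(b-\gamma)\|^2}{N'}+|z-\gamma|^2,$$
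$$\frac{\|\ev(b-\gamma)\|^2}{B}\leq2\,\frac{\|\ev(b-z)\|^2}{B}+2|z-\gamma|^2 .$$
Whenever $\frac13\leq\theta\leq\frac23$, the quantity \eqref{EqIntegrand} is therefore at least
$$\frac16\Big(\frac{\|\ev(b-\gamma)\|^2}{B}+\frac{\|\Pi(b-\gamma)\|^2}{N'}\Big).$$
For each $x$, this range of $\theta$ corresponds to $\tau\in B^{\beta/k}\,[2^{-\beta/k},2^{\beta/k}]$. This interval lies in $[0,p+1]$ and has length at least $c/k$. Moreover, by \eqref{EqResolution} and Lemma~\ref{LemmaApproxPos},
$$\int_X\frac{\ev^*\ev}{B}\,d\mu_0\geq\frac{c}{d_k}(I-\Pi).$$
Integrating and multiplying by $\rho=N$, we get $Q(b)\geq(c/k)\|b-\gamma I\|^2\geq(c/k)\|b\|^2$, with a new constant $c$.
\end{proof}

\subsection{Proof of Theorem \ref{ThmMA} for $\beta>0$}

By Lemmas~\ref{LemmaApproxPos} and~\ref{LemmaGapPos}, the estimate \eqref{EqGamma} holds with the stated probability. On this event, \eqref{EqBernstein} applied with $h_L=h_0e^{-\psi}$ gives
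$$e^{-k\psi}\sum_a|s_a|^2_{h_0^k}=e^{-k\psi}B+e^{-k\psi}\,\ev(\Gamma-I)\ev^*=1+O(1/k)$$
in $C^l$. For the full vector $u\in\C^{mN'}$ we have
$$\sum_i|u_i|^2=\frac{\tr(\Pi\Gamma)}{N'}=1+O(1/k).$$
Hence $\phi_s=\psi+O(k^{-2})=\phi_*+O(1/k)$ in $C^l$. Since $\phi_s$ does not depend on the normalization of the solution, the theorem follows. \qed

\section{Applications}\label{SectAppl}

\subsection{Unstable Bundles}

\begin{proposition}\label{PropUnstable}
Suppose that $(E,\Phi)$ is not slope semistable. Then for large $k$ and every $m$, almost surely, \eqref{SysHS} has a nonzero solution that does not generate $E\otimes L^k$ at any point.
\end{proposition}

\begin{proof}
Let $F\subset E$ be a saturated $\Phi$-invariant subsheaf of larger slope than $E$. Then $\rk F<r$, and by Riemann-Roch
$$\frac{\dim H^0(X,F\otimes L^k)}{\rk F}>\frac Nr$$
for large $k$. Almost surely $F$ is a subbundle near every $x_j$. For $s_a\in H^0(X,F\otimes L^k)$, the $j$th equation then takes values in the fiber of $F\otimes L^k$ at $x_j$. This leaves $M\rk F$ scalar equations, which is fewer than the number $m\dim H^0(X,F\otimes L^k)$ of unknowns.
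\end{proof}

\subsection{Fano Manifolds}

Let $X$ be Fano and $L=-K_X$. If $s_1,\dots,s_m\in H^0(X,L^k)$ have no common zero, then $(\sum_a|s_a|^2)^{-1/k}$ is intrinsically a volume form on $X$. We can therefore use the output of \eqref{SysCY} as the input of a new system.

Let $m_k$ grow faster than every power of $k$, and put $\mu_k^{(0)}=\mu_0$. Given $\mu_k^{(i)}$, solve \eqref{SysCY} with new Gaussians and new points sampled from $\mu_k^{(i)}$. Let $\mu_k^{(i+1)}$ be the normalization of the resulting volume form. If the sections have a common zero, put $\mu_k^{(i+1)}=\mu_k^{(i)}$.

\begin{corollary}\label{CorFano}
Suppose that $X$ has a finite automorphism group and a K\"ahler-Einstein metric, with normalized volume form $\mu_{KE}$. Then almost surely
$$\lim_{i\to\infty}\lim_{k\to\infty}\mu_k^{(i)}=\mu_{KE}\quad\text{in }C^\infty .$$
\end{corollary}

\begin{proof}
Let $\omega_1\in2\pi c_1(X)$ be the K\"ahler form with normalized volume form $\mu_0$. Define $\omega_{i+1}$ by the Ricci iteration $\Ric\omega_{i+1}=\omega_i$ of \cite{Rubinstein}, and let $\mu^{(i)}$ be the normalized volume form of $\omega_{i+1}$.

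We claim that $\mu_k^{(i)}\to\mu^{(i)}$ in $C^\infty$ almost surely. Assume this holds for some $i$, and condition on the first $i$ stages. The measures $\mu_k^{(i)}$ then lie in a compact set. By Theorem~\ref{ThmMA}, Remark~\ref{RemUniform} and the Borel-Cantelli lemma, the forms $\omega_{\phi_s}$ of the next stage converge smoothly to $\omega_{i+1}$. These forms are the Ricci forms of the $\mu_k^{(i+1)}$, so the claim holds for $i+1$.

By the theorem of Darvas and Rubinstein \cite{DR}, the $\omega_i$ converge smoothly to a K\"ahler-Einstein metric after pullback by suitable automorphisms. When the automorphism group is finite, this metric is unique and hence invariant, and the pullbacks can be omitted.
\end{proof}

\subsection{Optimal Transport on Real Tori}

Finally, we return to the setting of \cite{Hultgren}. Let $X=\C^n/(4\pi\Z^n+i\Z^n)$, with coordinates $z=x+iy$, and let $L$ be the theta line bundle. A basis of $H^0(X,L^k)$ is given by
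$$\theta_b^{(k)}(z)=\sum_{\ell\in\Z^n+b}e^{-k|\ell|^2/4+ik\ell\cdot z/2},\qquad b\in\tfrac1k\Z^n/\Z^n,$$
and we use the metric $|\theta|^2_{h_0^k}=|\theta|^2e^{-k|y|^2/2}$. A smooth positive probability measure $\mu_0$ on $\R^n/\Z^n$ lifts to a measure on $X$ that is uniform in $x$.

\begin{corollary}\label{CorOT}
Let $\beta\geq0$ and let $m_k$ grow faster than every power of $k$. Then, almost surely, the functions $y\mapsto\phi_s(iy)$ converge in $C^\infty$, modulo constants if $\beta=0$, to the solution of
$$\det(\delta_{ij}+\phi_{ij})\,dy=e^{\beta\phi}\mu_0,\qquad(\delta_{ij}+\phi_{ij})>0,$$
on $\R^n/\Z^n$. For $\beta=0$, the maps $y\mapsto y+\nabla_y\phi_s(iy)$ converge in $C^\infty$ to the optimal transport map from $\mu_0$ to $dy$.
\end{corollary}

\begin{proof}
By uniqueness, the solution $\phi_*$ of \eqref{EqMA} is invariant under translations in $x$. For functions of $y$ alone,
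$$\omega_\phi=\frac i4\sum_{a,b}(\delta_{ab}+\phi_{ab})\,dz_a\wedge d\bar z_b,$$
so \eqref{EqMA} reduces to the real equation above. The first statement now follows from Theorem~\ref{ThmMA} and the Borel-Cantelli lemma. For $\beta=0$, the map $y+\nabla\phi_*$ is the gradient of a convex function and pushes $\mu_0$ forward to $dy$. It is therefore optimal for the quadratic cost \cite{Cordero}.
\end{proof}

\end{document}
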